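\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\st}{\mathbf{t}}
\newcommand{\N}{N_{\st}}
\newcommand{\n}{n_{\st}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dto}{\overset{\mathrm{d}}{\to}}
\newcommand{\pto}{\overset{\mathrm{p}}{\to}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Large general subtrees of conditioned Galton--Watson trees]{Normal and stable limit laws for large general subtrees of conditioned Galton--Watson trees}
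\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tc_n$ be a critical Galton--Watson tree conditioned on having $n$ nodes, such as a uniform plane tree. We count the occurrences in $\tc_n$, as a general subtree, of a plane tree $\st$ of bounded degree that varies with $n$ and has $O(\log n)$ nodes. We show that a single entropy function $H_{\st}$ governs this count. The equations $H_{\st}(j)=\log n$, for $j=0,1,2$, are sharp thresholds for the existence of an occurrence, for the law of large numbers, and for the central limit theorem. Between the first and the last threshold the count is not Gaussian, although the offspring distribution has light tails: if $H_{\st}(\alpha)\sim\log n$ with $0<\alpha<2$, the limit law is $\alpha$-stable. For almost all patterns with $c\log n$ nodes, the index decreases continuously from $2$ to $0$ as $c$ crosses an interval.
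\end{abstract}

\maketitle

\section{Introduction}

Every tree in this paper is a rooted plane tree. We write $|T|$ for the number of nodes of $T$, and $T_v$ for the fringe subtree formed by a node $v$ and its descendants. An \emph{occurrence} of a tree $\st$ as a general subtree of $T$ is a connected subgraph that is isomorphic to $\st$ when it is rooted at its highest node and ordered as in $T$. Its nodes may have further children in $T$. As in Janson~\cite{J21}, $\N(T)$ is the number of occurrences and $\n(T)$ is the number of those that contain the root. Thus $\N$ is the additive functional with toll function $\n$:
\[
\N(T)=\sum_{v\in T}\n(T_v).
\]

Counts of a fixed pattern in a large random tree are usually Gaussian. This was proved for fringe subtrees in~\cite{J16}, and for patterns with prescribed internal degrees in~\cite{CDKK}. For general subtrees, Janson~\cite{J21} proved a law of large numbers and conjectured a central limit theorem. Rakotoniaina and Ralaivaosaona~\cite{RR} established it when the offspring distribution has a finite moment of order $2\Delta+1$, where $\Delta$ is the maximum outdegree of $\st$.

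We ask how large the pattern may be before the normal law fails, and what replaces it. For fringe subtrees of growing size, Cai and Devroye~\cite{CD} showed that the count is asymptotically Poisson if its mean converges and normal if its mean diverges. See~\cite{BHJ,KV} for recent work on large fringe subtrees and on Poisson approximation for rare patterns. General subtrees behave differently, because one place in the tree can carry exponentially many overlapping occurrences. In a uniform plane tree, each pattern in Theorem~\ref{thm:main} has expected count asymptotic to $n$, and yet many of them are unlikely to occur at all.

Fix $\Delta\ge2$, and call a tree a \emph{pattern} if its outdegrees are at most $\Delta$. Let $\tc$ be a Galton--Watson tree with offspring distribution $\xi$, and let $\tc_n$ be $\tc$ conditioned on $|\tc|=n$. We write $p_j=\Prob(\xi=j)$ and always assume that
\begin{itemize}
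\item $\E\xi=1$,
\item all moments of $\xi$ are finite, and
\item $p_j>0$ for $0\le j\le 2\Delta+1$.
\end{itemize}
This covers uniform plane trees and randomly ordered uniform labelled trees. With the convention $0^0=0$, define for $s\ge0$
\[
M_{\st}(s)=\E\,\n(\tc)^s,\qquad \Lambda_{\st}(s)=\log M_{\st}(s),\qquad H_{\st}(s)=s\Lambda_{\st}'(s)-\Lambda_{\st}(s).
\]
Let $\Prob_{\st,s}$ be the law of $\tc$ biased by $\n(\tc)^s$. Then $H_{\st}(s)$ is the relative entropy of $\Prob_{\st,s}$ with respect to the law of $\tc$, and it increases with $s$.

\begin{theorem}\label{thm:main}
Let $\st=\st(n)$ be any sequence of patterns, other than paths, with $|\st|=O(\log n)$. Put $N=\N(\tc_n)$ and fix $\varepsilon>0$. As $n\to\infty$, the following hold for $j=0,1,2$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
j&\text{if } H_{\st}(j)\le(1-\varepsilon)\log n&\text{if } H_{\st}(j)\ge(1+\varepsilon)\log n\\ \hline
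0&\Prob(N>0)\to1&\Prob(N>0)\to0\\
1&N/\E N\pto1&N/\E N\pto0\\
2&(N-\E N)/\sqrt{\Var N}\dto\mathcal N(0,1)&(N-\E N)/\sqrt{\Var N}\pto0
\end{array}
\]
\end{theorem}

Our second theorem identifies the limit law between the thresholds. For $0<\alpha<2$, let $\mathcal S_\alpha$ be the stable law with characteristic function
\[
\exp\int_0^\infty\bigl(e^{\ii uy}-1-\ii uy\one_{y\le1}\bigr)\alpha y^{-\alpha-1}\,dy,
\]
and let $\mathcal S_2=\mathcal N(0,1)$.

\begin{theorem}\label{thm:stable}
Let $\st=\st(n)$ be any sequence of patterns with $|\st|=O(\log n)$, and suppose that $H_{\st}(\alpha)\sim\log n$ for a fixed $\alpha\in(0,2]$. Then there are numbers $a_n$ and $b_n=n^{o(1)}(nM_{\st}(\alpha))^{1/\alpha}$ such that
\[
\frac{\N(\tc_n)-a_n}{b_n}\dto\mathcal S_\alpha .
\]
\end{theorem}

For a typical pattern, the number of nodes alone determines the regime.

\begin{corollary}\label{cor:typical}
There are a smooth, strictly decreasing function $\alpha\mapsto c_\alpha>0$ on $[0,2]$, and sets $\mathcal A_k$ containing a proportion $1-o(1)$ of the patterns with $k$ nodes, with the following property. Let $\st\in\mathcal A_k$ and $k\sim c\log n$, where $c>0$.
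\begin{itemize}
\item If $c<c_2$, then $\N(\tc_n)$ satisfies the central limit theorem.
\item If $c=c_\alpha$ with $0<\alpha\le2$, then its limit law is $\mathcal S_\alpha$.
\item If $c>c_0$, then $\Prob(\N(\tc_n)=0)\to1$.
\end{itemize}
The law of large numbers holds for $c<c_1$ and fails for $c>c_1$.
\end{corollary}

The logarithmic scale is the natural one: for large $C$, a pattern with more than $C\log n$ leaves is unlikely to occur. Section~\ref{sec:examples} discusses this and the other assumptions, and gives an example with explicit thresholds.

The case $j=0$ of Theorem~\ref{thm:main} is the easy one and is close in spirit to~\cite{CD,KV}. If the terms $\n(T_v)$ were independent, and each were a product of independent identically distributed factors, the remaining statements would be the known phase diagram for sums of random exponentials and the random energy model~\cite{BKL,BBM,CM}. Neither property holds here, and the proofs supply two substitutes.

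First, under $\Prob_{\st,s}$ the count almost factorises over the large branches of $\st$. This makes $\Lambda_{\st}$ an additive functional of the \emph{pattern}, with a bounded toll function. Second, we treat a whole cluster of overlapping occurrences at once. Adding a single leaf to the tree at a suitable place multiplies the number of occurrences in the cluster by an almost constant factor, and this forces a power law for that number. The argument is modelled on Kesten's derivation of a ratio limit theorem from a pattern theorem for self-avoiding walks~\cite{K63}. In the Gaussian regime we use the truncation method of~\cite{J16,RR}, with estimates that are uniform in the pattern.

We write $A\ll B$ or $B\gg A$ for $A=O(B)$, and $A\asymp B$ if $A\ll B\ll A$. Implied constants, and positive constants $c,C$, never depend on $n$ or on the pattern. ``With high probability'' means with probability tending to $1$. The numbers of nodes and leaves of $\st$ are $k$ and $\ell$. We put $X=\n(\tc)$ and $X_v=\n(T_v)$, and we drop the index $\st$ when it is clear.

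\section{Preliminaries}

We first study $X$ as a function of the pattern. We then pass to $\tc_n$ and estimate the mean and variance of $\N(\tc_n)$. Put
\[
L(\st)=H_{\st}(0)=-\log\Prob(X>0).
\]
This vanishes only if $\st$ is a single node.

\begin{lemma}\label{lem:L}
For every pattern with $k\ge2$ the following hold.
\begin{itemize}
\item[(a)] $\ell\ll L(\st)\ll\ell\log(2k/\ell)$.
\item[(b)] $\Lambda_{\st}(s)=O(L(\st))$ and $H_{\st}(s)=O(L(\st))$, uniformly for bounded $s\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\st_1,\dots,\st_d$ be the root branches of $\st$. With $\beta_0=-\log p_0$ and a constant $C_0\ge0$, we have
\begin{align}
L(\st)&\ge\textstyle\sum_iL(\st_i)-C_0,\label{eq:L1}\\
L(\st)&\ge L(\st_1)+p_2e^{-L(\st_1)}&&\text{if }d=1,\label{eq:L2}\\
L(\st)&\ge\textstyle\max_iL(\st_i)+\beta_0&&\text{if }d\ge2.\label{eq:L3}
\end{align}
The first is a union bound over the choice of $d$ children. The second follows from $\E(1-(1-x)^\xi)\le x-p_2x^2$. The third holds because a given branch can use at most $(\xi-1)_+$ of the children, and $\E(\xi-1)_+=p_0$.

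By \eqref{eq:L2} and \eqref{eq:L3}, $L(\st)\ge\beta_0\log_\Delta\ell$. Choose $\ell_0$ with $\beta_0\log_\Delta\ell_0\ge C_0+2$, and put $c=\min(1,\beta_0)/(\Delta\ell_0)$. We show by induction that $L(\st)\ge C_0+1+c\ell$ whenever $\ell\ge\ell_0$. The branches with fewer than $\ell_0$ leaves contribute at most $\min(1,\beta_0)$ to $c\ell$. If there is no other branch, use the choice of $\ell_0$. If there is one, use \eqref{eq:L2} or \eqref{eq:L3}. If there are several, use \eqref{eq:L1}. Since also $L(\st)\ge-\log(1-p_0)$, the lower bound in (a) follows.

Conversely, $L(\st)\le\sum_iL(\st_i)-\log p_d$. A chain of $j$ nodes of outdegree one, placed above a pattern, increases $L$ by at most $\log(1+j)+O(1)$, since $\tc$ reaches height $j$ with probability $\gg1/(1+j)$. There are fewer than $\ell$ branching nodes and fewer than $2\ell$ maximal chains. Concavity of the logarithm gives the upper bound in (a).

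For (b), note that $\Lambda_{\st}$ is increasing and convex, with $\Lambda_{\st}(0)=-L(\st)$. So it suffices to bound $\Lambda_{\st}(s)$ from above for integers $s\ge1$. Since $X$ is a sum of $\binom{\xi}{d}$ products, H\"older's inequality gives $\Lambda_{\st}(s)\le\sum_i\Lambda_{\st_i}(s)+O(1)$. For $d=1$ we use $(\sum_ix_i)^s\le\sum_ix_i^s(1+K_i)^{s-1}$, where $K_i$ counts the nonzero terms other than $x_i$. This gives
\[
M_{\st}(s)\le M_{\st_1}(s)\bigl(1+e^{-L(\st_1)}\E\xi^{s+1}\bigr).
\]
Compare these bounds with \eqref{eq:L1} and \eqref{eq:L2}. For large $C$, the additive functional $\Lambda_{\st}(s)-CL(\st)$ has a toll that is nonpositive at nodes of outdegree at most one, and bounded above at the other nodes. Hence $\Lambda_{\st}(s)\le CL(\st)+O(\ell)$, and (a) completes the proof.
\end{proof}

To split a pattern into pieces, we need patterns with holes. A \emph{template} $\tau=(\st,J)$ consists of a pattern with root branches $\st_1,\dots,\st_d$, $d\ge1$, and a set $J$ of indices of branches that are not single nodes. These branches are removed and replaced by \emph{holes}. A \emph{host} for $\tau$ is a tree $\omega$ in which $|J|$ children of the root are holes. Its weight is $p_{\deg\omega}$ times the product of $\Prob(\tc=T_i)$ over its other root branches $T_i$, where $\deg\omega$ is the outdegree of the root.

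Let $Y(\omega)$ be the number of order-preserving embeddings of $\tau$ in $\omega$ that send the root to the root and the holes to the holes. Let $M_\tau(s)$ be the weighted sum of $Y^s$ over all hosts, and let $\Prob_{\tau,s}$ be the corresponding probability measure. For $J=\emptyset$ we recover $M_{\st}$ and $\Prob_{\st,s}$. Put $L^*(\tau)=\max_{i\notin J}L(\st_i)$, with $\max\emptyset=0$. For $0\le s\le6$,
\begin{equation}\label{eq:host}
M_\tau(s)\asymp\prod_{i\notin J}M_{\st_i}(s),\qquad\text{and hence}\qquad\log M_\tau(s)=O(1+L^*(\tau)).
\end{equation}
The lower bound comes from the hosts with $\deg\omega=d$. The upper bound holds because $Y$ is a sum of at most $(\deg\omega)^\Delta$ products.

\begin{lemma}\label{lem:split}
Every template $\tau=(\st,J)$ with $L^*=L^*(\tau)>0$ has a nonempty set $I$ of branches, disjoint from $J$ and containing no single node, with the following property. Put $\tau'=(\st,J\cup I)$ and let $0\le s\le3$. Then
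\[
M_\tau(s)=\bigl(1+O(e^{-cL^*})\bigr)M_{\tau'}(s)\prod_{i\in I}M_{\st_i}(s).
\]
Moreover, $\omega\sim\Prob_{\tau,s}$ can be coupled with independent $\omega'\sim\Prob_{\tau',s}$ and $T_i\sim\Prob_{\st_i,s}$, $i\in I$, so that the following holds with probability $1-O(e^{-cL^*})$. The host $\omega$ is obtained by planting the $T_i$ in the corresponding holes of $\omega'$, and every embedding of $\tau$ in $\omega$ maps $\st_i$ into $T_i$ for all $i\in I$.
\end{lemma}

We say that $\tau$ \emph{splits} into $\tau'$ and the $\st_i$, $i\in I$.

\begin{proof}
Let $A$ be a large constant. List the branches outside $J$ by decreasing value of $L$. Let $I$ be the shortest initial segment after which $L$ drops by a factor of at least $A$, or the whole list if there is no such drop. With $\lambda=\min_{i\in I}L(\st_i)$ we have $\lambda\ge A^{-\Delta}L^*$ and $L^*(\tau')\le\lambda/A$.

Call a root branch $T$ of a host \emph{heavy} if $n_{\st_i}(T)>0$ for some $i\in I$. Call a host for $\tau'$ \emph{clean} if it has no heavy branch. Sort the embeddings of $\tau$ in $\omega$ by the branches $T_i$ that receive the $\st_i$, $i\in I$. This writes $Y(\omega)$ as a sum of at most $(\deg\omega)^\Delta$ terms
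\[
Y(\omega')\prod_{i\in I}n_{\st_i}(T_i),
\]
where $\omega'$ is $\omega$ with the $T_i$ replaced by holes. If a nonzero term has a clean $\omega'$, then $\omega$ has exactly $|I|$ heavy branches. Embeddings preserve order, so this term is the only nonzero one. It follows that
\[
M_\tau(s)=\bigl(M_{\tau'}(s)\,\Prob_{\tau',s}(\text{clean})+R\bigr)\prod_{i\in I}M_{\st_i}(s),\qquad 0\le R\le R',
\]
where $R'$ is the weighted sum of $(\deg\omega')^{3\Delta}Y(\omega')^s$ over the unclean hosts. Also $M_{\tau'}(s)\Prob_{\tau',s}(\text{unclean})\le R'$.

A Galton--Watson branch is heavy with probability at most $\Delta e^{-\lambda}$. By the Cauchy--Schwarz inequality and \eqref{eq:host},
\[
\frac{R'}{M_{\tau'}(s)}\ll\frac{e^{-\lambda/2}M_{\tau'}(2s)^{1/2}}{M_{\tau'}(s)}\ll e^{-\lambda/2+C\lambda/A},
\]
with $C$ independent of $A$. For $A\ge4C$ this is $O(e^{-\lambda/4})$. Thus $\Prob_{\tau,s}$ and the product law coincide once each is conditioned on its clean part, and both clean parts have probability $1-O(e^{-\lambda/4})$.
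\end{proof}

\begin{lemma}\label{lem:add}
Let $\lambda_{\st}=\Lambda_{\st}-\sum_i\Lambda_{\st_i}$, where the sum is over the root branches. For every $j\ge0$, the derivative $\lambda_{\st}^{(j)}$ is bounded on $[0,3]$, uniformly over all patterns. Consequently $\Lambda_{\st}^{(j)}=O(k)$ on $[0,3]$.
\end{lemma}

\begin{proof}
For $j=0$ use \eqref{eq:host}. For $j\ge1$, the $j$th derivative of $\log M_\tau$ at $s$ is the $j$th cumulant of $\log Y$ under $\Prob_{\tau,s}$. The mean of $Y$ under this law is $M_\tau(s+1)/M_\tau(s)\le e^{C(1+L^*)}$. So each fixed moment of $\log Y$ is bounded by a power of $2+L^*$, and the same is true for the pieces of a split. On the coupling event of Lemma~\ref{lem:split}, $\log Y$ is the sum of the independent contributions of the pieces. By the Cauchy--Schwarz inequality, its $j$th cumulant differs from the sum of theirs by
\begin{equation}\label{eq:cum}
O\bigl((1+L^*)^{C}e^{-cL^*/2}\bigr)=O(1).
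\end{equation}
After at most $\Delta$ splits at the root we reach a template with $L^*=0$, whose cumulants are bounded.
\end{proof}

We turn to the conditioned tree. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, with partial sums $S_r$ and variance $\sigma^2$. The local limit theorem~\cite[Chapter~VII]{P} states that, uniformly in $x$,
\begin{equation}\label{eq:llt}
\Prob(S_r=r-x)=(2\pi\sigma^2r)^{-1/2}e^{-x^2/(2\sigma^2r)}+O(1/r).
\end{equation}
By the cycle lemma, the depth-first outdegree sequence of $\tc_n$, rotated uniformly, has the law of $(\xi_1,\dots,\xi_n)$ given $S_n=n-1$. Also $\pi_r:=\Prob(|\tc|=r)=\Prob(S_r=r-1)/r\asymp r^{-3/2}$. Hence, if $|T|=r\le n$, the expected number of fringe subtrees of $\tc_n$ equal to $T$ is
\begin{equation}\label{eq:fringe}
n\Prob(\tc=T)\rho_{n,r},\qquad\text{where}\quad\rho_{n,r}=\frac{\Prob(S_{n-r}=n-r)}{\Prob(S_n=n-1)}\asymp\Bigl(\frac{n}{n-r+1}\Bigr)^{1/2},
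\end{equation}
and $\rho_{n,r}=1+O(n^{-1/2})$ for $r\le\sqrt n$. We also use Janson's bound~\cite[Theorem~6.7]{J16}: for every additive functional $F$ with toll function $f$,
\begin{equation}\label{eq:janson}
\Var F(\tc_n)\ll n\Bigl(\max_{r\le n}\|f(\tc_r)\|_2+\sum_{r\le n}\frac{\|f(\tc_r)\|_2}{r}\Bigr)^2.
\end{equation}

Let $T^{(h)}$ be $T$ cut at height $h$, and let $w_h(T)$ be the number of nodes at that height. A nonnegative toll function $g$, which may depend on $n$, is \emph{moderate} if it depends only on $T^{(h)}$ for some $1\le h=O(\log n)$, and each fixed moment of $g(\tc)$ is at most $n^{O(1)}$. By Lemma~\ref{lem:L}, $\n$ is moderate when $k=O(\log n)$. For a moderate $g$ put
\[
\mu_r=\E g(\tc_r),\qquad\theta=\E\bigl(g(\tc)w_h(\tc)\bigr).
\]
Part (d) of the next lemma adapts the variance estimate in~\cite{RR}.

\begin{lemma}\label{lem:mod}
Let $g$ be moderate, $B\ge n^{-O(1)}$ and $m\ge1$. Let $F$ be the value at $\tc_n$ of the additive functional with toll function $f$. The following hold uniformly in $f$ and $m$.
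\begin{itemize}
\item[(a)] If $\E g(\tc)\le B$ and $|f|\le g\one_{|T|\ge m}$, then $\E|F|\le n^{1+o(1)}m^{-1/2}B$.
\item[(b)] If $\E g(\tc)=B$ and $f=g$, then $\E F\gg nB$.
\item[(c)] If $\E g(\tc)^2\le B$ and $|f|\le g$, then $\Var F\le n^{1+o(1)}B$.
\item[(d)] If $\E g(\tc)^2\le B$ and $f=(g-\theta)\one_{|T|\ge m}$, then $\Var F\le n^{1+o(1)}m^{-1/2}B$.
\end{itemize}
\end{lemma}

\begin{proof}
For every tree $T$, with $w=w_h(T)$,
\[
\Prob(\tc_r^{(h)}=T)=\Prob(\tc^{(h)}=T)\bigl(w+O(|T|^2r^{-1/2})\bigr).
\]
Indeed, if $|T|\le r/2$, the cycle lemma shows that the ratio of the two probabilities is $w\Prob(S_{r'}=r'-w)/(r'\pi_r)$ with $r'=r-|T|+w$, and \eqref{eq:llt} applies. If $|T|>r/2$, the ratio is at most $1/\pi_r\ll|T|^2r^{-1/2}$.

Lemma~\ref{lem:L}, applied to paths, shows that each fixed moment of $|\tc^{(h)}|$ is at most a power of $\log n$. Splitting according to whether $|\tc^{(h)}|\le n^\delta$, for arbitrary $\delta>0$, we see that $\E g(\tc)\le B$ implies $\E(g(\tc)|\tc^{(h)}|^2)\le n^{o(1)}B$. Therefore
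\begin{equation}\label{eq:mur}
\theta\le n^{o(1)}B\quad\text{and}\quad|\mu_r-\theta|\le n^{o(1)}Br^{-1/2}\quad\text{for all }r.
\end{equation}
By \eqref{eq:fringe}, the expected number of fringe subtrees with at least $m$ nodes is $O(nm^{-1/2})$, and this gives (a). Part (b) follows from \eqref{eq:fringe} and $\sum_{r>n}\pi_r\mu_r=o(B)$. Part (c) follows from \eqref{eq:janson} and from \eqref{eq:mur} applied to $g^2$.

For (d), write $f=\tilde f+f_0$ with $\tilde f=(g-\mu_{|T|})\one_{|T|\ge m}$. Since $\E g(\tc)\le\sqrt B$, \eqref{eq:janson} and \eqref{eq:mur} bound the variance due to $f_0$ by $n^{1+o(1)}B/m$. Given the tree outside $T_w$ and the size of $T_w$, the term $\tilde f(T_w)$ has mean zero. This information determines $\tilde f(T_v)$ if $v$ and $w$ are incomparable, or if $w$ lies at least $h$ levels below $v$. So the functional $\tilde F$ with toll $\tilde f$ satisfies
\begin{equation}\label{eq:square}
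\E\tilde F^2=\E\sum_{v}\Bigl(\tilde f(T_v)^2+2\sum_{w\in T_v^{(h-1)},\,w\ne v}\tilde f(T_v)\tilde f(T_w)\Bigr).
\end{equation}
The bracket is a function of $T=T_v$ that vanishes for $|T|<m$. With $\bar\mu=\sup_r\mu_r$, it is bounded by the moderate function $C\sum_{w\in T^{(h)}}(g(T)^2+g(T_w)^2+\bar\mu^2)$, whose mean is at most $n^{o(1)}B$. Now apply (a).
\end{proof}

\begin{lemma}\label{lem:meanvar}
Under the assumptions of Theorem~\ref{thm:main},
\[
\E N\sim nM(1)\qquad\text{and}\qquad\Var N=n^{1+o(1)}M(2).
\]
\end{lemma}

\begin{proof}
Let $d_1,\dots,d_k$ be the outdegrees of $\st$, and put $\Pi=\prod_{i\le k}\binom{\xi_i}{d_i}$ and $\mu=M(1)=\E\Pi$. Contract an occurrence to one marked node and apply the cycle lemma to the resulting tree. This shows that, for every symmetric function $\Xi$ of the outdegrees of $\tc_n$,
\begin{equation}\label{eq:exact}
\E(N\,\Xi)=n\,\E\bigl(\Pi\,\Xi(\xi_1,\dots,\xi_n)\mid S_n=n-1\bigr).
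\end{equation}
By \eqref{eq:llt}, the conditioning changes the law of $(\xi_1,\dots,\xi_k)$ by a density $1+O((k+S_k)/\sqrt n)$. Since $\E(\Pi S_k)=O(k\mu)$, the choice $\Xi=1$ gives the mean. The upper bound on the variance is Lemma~\ref{lem:mod}(c).

For the lower bound, take $\Xi=\sum_i\chi(\xi_i)$, where $p_j\chi(j)$ equals $1,-2,1$ for $j=\Delta-2,\Delta-1,\Delta$, and $\chi$ vanishes elsewhere. Then $\E(\chi(\xi)\binom\xi d)=\binom{\Delta-2}{d-2}$, which is zero for $d\le1$ and positive for $2\le d\le\Delta$. As $\st$ is not a path, the indices $i\le k$ contribute $\gg n\mu$ to \eqref{eq:exact}. The other indices contribute
\[
\frac{n(n-k)\,\E(\Pi\,D(S_k))}{\Prob(S_n=n-1)},\qquad D(x)=\sum_jp_j\chi(j)\Prob(S_{n-k-1}=n-1-x-j).
\]
Here $D$ is a second difference. By Fourier inversion, $n^{3/2}D(x)$ is bounded, and it tends to a constant when $k+x=o(\sqrt n)$. This contribution is therefore $(\varkappa+o(1))n\mu$ for a constant $\varkappa$. The same computation without $\Pi$ gives $\E\,\Xi\to\varkappa$. Hence $\Cov(N,\Xi)\gg n\mu$. Since $\Var\Xi\le n^{1+o(1)}$ by Lemma~\ref{lem:mod}(c), we obtain
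\begin{equation}\label{eq:low}
\Var N\ge n^{1-o(1)}\mu^2.
\end{equation}

Now use \eqref{eq:square} with $g=\n$ and $m=1$. As $g\ge0$, the bracket is at least $g(T)^2-2\bar\mu\sum_{w\in T^{(h)}}(g(T)+g(T_w))$, and $\bar\mu\le n^{o(1)}\mu$. Parts (a) and (b) of Lemma~\ref{lem:mod} give $\E\tilde F^2\ge cnM(2)-n^{1+o(1)}\mu^2$. By \eqref{eq:janson}, $\Var(N-\tilde F)\le n^{1+o(1)}\mu^2$. So $nM(2)\ll\Var N+n^{1+o(1)}\mu^2$, and \eqref{eq:low} finishes the proof.
\end{proof}

\section{Proof of the central limit theorem and of the thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j=0$, apply Lemma~\ref{lem:mod} to $g=\one_{\n>0}$, whose mean is $e^{-H(0)}$. Part (a) gives the negative statement. Parts (b) and (c), with Chebyshev's inequality, give the positive one.

For $s>0$ put $R(s)=(nM(s))^{1/s}$. Then
\begin{equation}\label{eq:R}
(\log R)'(s)=\frac{H(s)-\log n}{s^2},\qquad\E N\sim R(1),\qquad\sqrt{\Var N}=n^{o(1)}R(2).
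\end{equation}
By Lemma~\ref{lem:add}, $H'=s\Lambda''=O(\log n)$ on $[0,3]$. So, for $j=1,2$, either hypothesis on $H(j)$ gives a fixed $s$ close to $j$ with $R(s)\le n^{-c}R(j)$. Here $s>j$ in the left column of the theorem and $s<j$ in the right column.

Let $x=n^{c/2}R(s)$, so that $n\,\E(X/x)^s=n^{-cs/2}$. If $s<1$, apply Lemma~\ref{lem:mod}(a) to $\min(1,\n/x)$; this gives $N/x\pto0$. If $1<s<2$, apply part (a) to $\n\one_{\n>x}$ and part (c) to $\n\one_{\n\le x}$; this gives $\E|N-\E N|=o(x)$. In view of \eqref{eq:R}, only the central limit theorem remains.

Put $V=\Var N$. We have $nM(s)\le n^{-c}V^{s/2}$ for some $s\in(2,3)$ and $c\in(0,1)$. Let $m=\lfloor n^{c/20}\rfloor$, and let $F$ be the value at $\tc_n$ of the additive functional with toll $f=(\n-\theta)\one_{|T|<m}$. By Lemmas~\ref{lem:mod}(d) and~\ref{lem:meanvar}, $\Var(N-F)=o(V)$. So it suffices to treat $F$, and $\Var F\sim V$.

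As in~\cite{J16}, $F$ has the law of $\sum_{i=1}^nf_i$ given $S_n=n-1$. Here indices are taken modulo $n$, and $f_i$ is the value of $f$ at the tree coded by an initial segment of $\xi_i,\dots,\xi_{i+m-1}$, or $0$ if there is no such tree. Put
\[
U_i=f_i-\E f_i-\beta(\xi_i-1),\qquad\beta=\sigma^{-2}\sum_{j=1}^m\Cov(f_1,\xi_j).
\]
Given $S_n=n-1$, the sums $\sum U_i$ and $\sum f_i$ differ by a constant. Also $\|U_i\|_q\le n^{o(1)}m\|X\|_q$ for $q\in\{2,s\}$. By \eqref{eq:llt}, the conditioning changes the law of any $3n/4$ of the $\xi_i$ by a bounded density. So the moment bounds below remain valid under the conditioning, as one sees by cutting each sum in two.

Divide $\{1,\dots,n\}$ into $J=\lfloor n/m^6\rfloor$ intervals of length $m^6$ and a remainder. Let $Z_j$ be the sum of $U_i$ over the $j$th interval without its last $m$ indices. Let $Z_j'$ be the sum of $\xi_i-1$ over the whole interval. Before conditioning, the pairs $(Z_j,Z_j')$ are independent and identically distributed, and $\Cov(Z_j,Z_j')=0$ by the choice of $\beta$. The omitted $U_i$ have a sum with second moment at most $n^{o(1)}(nm^{-2}+m^{14})M(2)=o(V)$. Furthermore,
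\[
\sum_j\E|Z_j|^s\le n^{1+o(1)}m^{15}M(s)=o(V^{s/2}).
\]

Put $V'=\max(V,J\Var Z_1)$, and pass to a subsequence on which $J\Var Z_1/V'\to\varsigma^2$. Fix $0<\vartheta<1$. By Lyapunov's theorem, $\sum_{j\le\vartheta J}Z_j/\sqrt{V'}$ and $Z'=\sum_{j\le\vartheta J}Z_j'/\sqrt n$ converge jointly to independent normal variables. The conditioning changes the law of these intervals by the density
\[
(1-\vartheta)^{-1/2}\exp\bigl(-Z'^2/(2\sigma^2(1-\vartheta))\bigr)+o(1),
\]
with a uniform error. So the first sum still converges to $\mathcal N(0,\vartheta\varsigma^2)$. The sum over $j>\vartheta J$ has conditional second moment $O((1-\vartheta)V')$. Letting $\vartheta\to1$, we find that $\sum_jZ_j/\sqrt{V'}\dto\mathcal N(0,\varsigma^2)$ under the conditioning.

By Rosenthal's inequality the $s$th moments are bounded, so the mean and variance converge too. Hence $V/V'\to\varsigma^2$. The definition of $V'$ forces $\varsigma=1$, and the theorem follows.
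\end{proof}

\section{Non-degeneracy}

We now show that $\Lambda_{\st}$ is strictly convex, by finding many independent factors in $X$. These factors are also the main tool of the next section.

A \emph{run} is a maximal set of consecutive siblings that are leaves; holes do not count as leaves. A run has \emph{type} $(d,d')$ if it consists of $d$ leaves and its parent has $d'$ other children. Fix a type with $d\ge1$ and $d+d'\le\Delta$, and fix $q\in\{\Delta,\Delta+1\}$. In a host, a \emph{site} is a run of type $(q,d')$ or $(q+1,d')$, called \emph{short} or \emph{long} accordingly. Different sites have different parents, because $d'<\Delta$. To \emph{switch} a site is to change its length from one value to the other.

A site is \emph{free} if every embedding at the root uses exactly $d$ of its leaves. Let $\Phi$ be the number of free sites. As $q\ge\Delta$, switching does not change which sites are free. Making a short site long multiplies the weight of the host by $\gamma$, and the number of embeddings that use $j$ of its leaves by $\varrho_j$, where
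\begin{equation}\label{eq:switch}
\gamma=\frac{p_0\,p_{q+d'+1}}{p_{q+d'}},\qquad\varrho_j=\binom{q+1}{j}\Big/\binom qj=\frac{q+1}{q+1-j}.
\end{equation}
Put $\varrho=\varrho_d>1$. Under $\Prob_{\st,s}$, given the host up to switching of free sites, these sites are therefore long independently, with odds $\gamma\varrho^s$.

\begin{proposition}\label{prop:free}
Fix $\varepsilon>0$, and let $0\le s\le3$ and $k\ge2$.
\begin{itemize}
\item[(a)] If $\st$ has at least $\varepsilon k$ runs of type $(d,d')$, then $\Prob_{\st,s}(\Phi\le ck)\le e^{-ck}$.
\item[(b)] If $\ell\ge\varepsilon k$, then $\Lambda_{\st}''(s)\gg k$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (b) follows from (a). Indeed, some type has $\gg k$ runs, and $\Lambda''(s)$ is the variance of $\log X$ under $\Prob_{\st,s}$. By the law of total variance, this is $\gg\E_{\st,s}\Phi$.

For (a), call the parent of a run of type $(d,d')$ in $\st$ an \emph{anchor}. After decreasing $\varepsilon$, there are at least $\varepsilon k$ anchors. For a template put $u(\tau)=-\log\E_{\tau,s}e^{-\eta\Phi}\ge0$, where $\eta>0$ is a small constant. By Markov's inequality, it is enough to show that $u(\st)\gg k$.

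On the coupling event of Lemma~\ref{lem:split}, $\Phi$ is the sum of its values on the pieces. Also $\Phi$ is at most the number of leaves of $\tau$, which is $O(1+L^*)$ by Lemma~\ref{lem:L}. For small $\eta$ it follows that
\[
u(\tau)\ge u(\tau')+\sum_{i\in I}u(\st_i)-C_1e^{-\beta_1L^*(\tau)},
\]
with constants $C_1,\beta_1>0$. Given $L_0\ge1$, split $\st$ repeatedly until every piece has $L^*<L_0$. This takes at most $k$ splits, so
\begin{equation}\label{eq:pieces}
u(\st)\ge\sum_{\text{pieces }\tau}u(\tau)-C_1ke^{-\beta_1L_0}.
\end{equation}
The pieces partition the nodes of $\st$, and a leaf lies in the same piece as its parent. Each piece has at most $C_2L_0$ leaves, and hence at most $C_2L_0$ anchors.

Suppose that a piece $\tau$ has an anchor at depth at most $j$. We claim that $u(\tau)\ge\beta_2^{\,j+1}$ for a constant $\beta_2\in(0,1)$. By \eqref{eq:host}, the root of the host has the same outdegree as that of the template with probability bounded below. On this event the branches are independent with laws $\Prob_{\st_i,s}$, and each embedding maps $\st_i$ into the $i$th branch. Repeat this step down to the anchor. There, require the children in the host to be leaves or non-leaves exactly as in the template, except that the chosen run has length $q$. This too has probability bounded below, by \eqref{eq:host}, and it produces a free site. The claim follows.

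It remains to choose a scale at which many pieces have a shallow anchor. Let $k_j$ be the number of nodes of $\st$ whose nearest anchor among their descendants is at distance exactly $j$, where anchors are at distance $0$. If a piece contains an anchor, but none at depth at most $j$, then it contains such a node. Fix $K\ge1$ with $e^{-\beta_1K}\le\beta_2/2$, and let $j_0$ be a large constant. Since $\sum_jk_j\le k$ and the harmonic series diverges, there is a bounded $j\ge j_0$ with
\[
k_j\le\frac{\varepsilon k}{2C_2Kj}.
\]
Take $L_0=Kj$. At least $\varepsilon k/(C_2Kj)$ pieces contain an anchor, and at least half of these have one at depth at most $j$. By \eqref{eq:pieces},
\[
u(\st)\ge k\Bigl(\frac{\varepsilon\beta_2^{\,j+1}}{2C_2Kj}-C_1(\beta_2/2)^j\Bigr)\gg k,
\]
provided that $j_0$ is large enough.
\end{proof}

\section{Proof of the stable limit theorem}

Assume the hypotheses of Theorem~\ref{thm:stable}. Lemma~\ref{lem:L} gives $\log n\ll\ell\log(2k/\ell)$, and hence $\ell\asymp k\asymp\log n$. By Lemma~\ref{lem:add} and Proposition~\ref{prop:free}, $\Lambda''\asymp\log n$ on $[0,3]$. The relevant scale is
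\begin{equation}\label{eq:z}
z=e^{\Lambda'(\alpha)},\qquad\text{for which}\qquad nM(\alpha)z^{-\alpha}=ne^{-H(\alpha)}=n^{o(1)}.
\end{equation}
Call a sequence $x=x(n)$ \emph{high} if $x\ge zn^{-o(1)}$. We have $\Prob(X>0)\le n^{-c}$ by Lemma~\ref{lem:L}, and $\min(1,y)^2\le y^\alpha$. So the Cauchy--Schwarz inequality gives, for high $x$,
\begin{equation}\label{eq:rare}
\E\min(1,X/x)\le n^{-1/2-c}.
\end{equation}

For each fixed $\eta>0$ there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:window}
n\Prob(X>zn^{-\eta})\ge n^c,\qquad n\,\E\bigl(X^2\one_{X\le zn^{-\eta}}\bigr)\le n^{-c}z^2.
\end{equation}
To see this, take $s=\alpha-\vartheta$ with $\vartheta>0$ small. Under $\Prob_{\st,s}$, Chebyshev's inequality shows that $\log X=\Lambda'(s)+o(\log n)>\log z-\eta\log n$ with high probability. Undoing the bias gives $\Prob(X>zn^{-\eta})\ge n^{-o(1)}e^{-H(s)}$, and $H(s)\le H(\alpha)-c\log n$. For the second estimate, Taylor's formula gives $nM(s)(zn^{-\eta})^{2-s}\le z^2n^{C\vartheta^2-\eta\vartheta+o(1)}$.

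Combine \eqref{eq:z} and \eqref{eq:window} with Lemma~\ref{lem:mod}, and let the exponents tend to zero slowly. We can then make the following choices, in this order.
\begin{itemize}
\item[(C1)] A high $x_1$ such that, with high probability, $X_v>x_1$ for some $v\in\tc_n$. This uses parts (b) and (c) of the lemma.
\item[(C2)] A high $x_2\le x_1$ such that every toll between $0$ and $\n\one_{\n\le x_2}$ gives variance $o(x_1^2)$. This uses part (c).
\item[(C3)] An integer $m=n^{o(1)}$ such that, with high probability, no $v\in\tc_n$ has both $X_v>x_2$ and $|T_v|>m$. This uses part (a) and $n\Prob(X>x_2)\le n^{o(1)}$.
\end{itemize}

Call a tree \emph{small} if it has at most $m$ nodes once every run of length $\Delta+1$ or $\Delta+2$ has been shortened to length $\Delta$. Switching preserves this property, and it passes to fringe subtrees. All trees with at most $m$ nodes are small, and small trees have at most $2m$ nodes. Write $W(T)=\N(T)$, and let $F$ be the sum of $W$ over the maximal small fringe subtrees of $\tc_n$. By (C2) and (C3), there are constants $a_n'$ such that
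\begin{equation}\label{eq:reduce}
(\N(\tc_n)-F-a_n')/x_1\pto0.
\end{equation}

Given a tree $T$, form a random tree $T^+$ as follows. Its root has $j$ children with probability $jp_j$. A uniformly chosen child carries $T$, and the others carry independent copies of $\tc$. Define a measure on small trees by
\[
\nu(T)=n\Prob(\tc=T)\,\Prob(T^+\text{ is not small}).
\]
The last factor is invariant under switching. Note that $\Prob(\tc=T)\Prob(T^+=T')$ equals $\Prob(\tc=T')$ times the number of root branches of $T'$ equal to $T$. The chain $T,T^+,T^{++},\dots$ leaves the small trees exactly once, so for every $\phi\ge0$,
\begin{equation}\label{eq:nu}
\sum_T\nu(T)\sum_{v\in T}\phi(T_v)=n\,\E\bigl(\phi(\tc)\one_{\tc\text{ small}}\bigr).
\end{equation}
Also, by \eqref{eq:fringe}, the expected number of maximal small fringe subtrees of $\tc_n$ equal to $T$ is
\begin{equation}\label{eq:intensity}
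\nu(T)+O\bigl(\sqrt n\,\Prob(\tc=T)\bigr).
\end{equation}

The next lemma says that $F$ is approximately compound Poisson.

\begin{lemma}\label{lem:cp}
For high $x$ and fixed real $u$,
\[
\E e^{\ii uF/x}=\exp\Bigl(\int(e^{\ii uW/x}-1)\,d\nu\Bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Call the maximal fringe subtrees with at most $2m$ nodes \emph{blocks}, and let $K_r$ be the number of blocks of size $r$. Given their sizes and the rest of the tree, the blocks are independent conditioned Galton--Watson trees. So $\E e^{\ii uF/x}=\E\prod_r\varphi_r^{K_r}$, where $\varphi_r$ is the characteristic function at $u/x$ of the contribution of one block of size $r$. By \eqref{eq:rare},
\[
|\varphi_r-1|\ll r\pi_r^{-1}\E\min(1,X/x)\le n^{-1/2-c}.
\]
The count $K_r$ is an additive functional with toll bounded by $2m$, so $\Var K_r\le n^{1+o(1)}$ by \eqref{eq:janson}. It follows that
\[
\E e^{\ii uF/x}=\exp\Bigl(\sum_r(\varphi_r-1)\E K_r\Bigr)+o(1).
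\]
For complex numbers of modulus one,
\[
\Bigl|\prod_i\zeta_i-1-\sum_i(\zeta_i-1)\Bigr|\le\sum_{i<j}|\zeta_i-1||\zeta_j-1|.
\]
We use this to replace each block in the exponent by its maximal small fringe subtrees. Disjoint fringe subtrees occupy disjoint intervals of the outdegree sequence. So the total error is $\ll n\max_{r\le 2m}r^2\pi_r^{-1}(\E\min(1,X/x))^2=o(1)$. Finally apply \eqref{eq:intensity}, whose error term contributes $O(m\sqrt n\,\E\min(1,X/x))=o(1)$.
\end{proof}

Put $G(x)=\nu(W>x)$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:rv}
For high $x$ and fixed $y>0$, we have $G(yx)=(y^{-\alpha}+o(1))G(x)+o(1)$.
\end{lemma}

\begin{proof}
We may pass to a subsequence on which, for each type, the number of runs of $\st$ of that type divided by $k$ converges. Choose a type $(d,d')$ with positive limit and with $d$ \emph{maximal}. Then only $o(k)$ leaves of $\st$ lie in runs longer than $d$. Fix $q\in\{\Delta,\Delta+1\}$ and a small $\varepsilon>0$, and use the notation \eqref{eq:switch}.

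A \emph{pair} $(T,v)$ is a small tree together with a node for which $X_v>0$. Its free sites are those of $T_v$. Let $\Phi_0$ and $\Phi_1$ count the short and the long ones; both are at most $k$. Define
\[
Q(T,v)=\frac{\nu(T)X_v^\alpha}{nM(\alpha)}.
\]
By \eqref{eq:nu}, the image of $Q$ under $(T,v)\mapsto T_v$ is at most $\Prob_{\st,\alpha}$. Call a pair \emph{balanced} if
\[
\Phi_0\ge\beta_3k\qquad\text{and}\qquad|\Phi_1/(\gamma\varrho^\alpha\Phi_0)-1|\le\zeta.
\]
By Proposition~\ref{prop:free} and Hoeffding's inequality, there is $\beta_3>0$ such that $Q(\text{unbalanced})\le n^{-c}$ for each fixed $\zeta>0$, with $c$ depending on $\zeta$. Since $W^\alpha\le(2m)^2\sum_wX_w^\alpha$, \eqref{eq:nu} also gives
\begin{equation}\label{eq:ratio}
Q(W\ge e^uX_v)\le(2m)^3e^{-\alpha u}\qquad(u>0).
\end{equation}

\emph{Step 1: almost all occurrences use a typical free site in the same way.}
Choose one of the $W$ occurrences in $T$ uniformly at random, whatever its root, and write $\langle\cdot\rangle$ for the average. Let $j_i$ be the number of leaves that it uses in the site $i$, and put $\delta_i=\langle\one_{j_i\ne d}\rangle$. Call a pair \emph{regular} if it is balanced and the mean of $\delta_i$ over its long free sites is at most $\varepsilon^2$. We claim that, for a suitable $\zeta\le\varepsilon$,
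\begin{equation}\label{eq:regular}
Q(\text{not regular})\le n^{-c}.
\end{equation}

Let $E$ be the set of balanced pairs that are not regular, and take $(T,v)\in E$. The number $\log(\varrho/\varrho_j)$ is positive for $j<d$ and zero for $j=d$. Each occurrence has $j_i>d$ for only $o(k)$ sites, by the maximality of $d$. So the bounded numbers $\psi_i=\langle\log(\varrho/\varrho_{j_i})\rangle$ have mean at least $2\psi$ over the long free sites, for a constant $\psi=\psi(\varepsilon)>0$ and large $n$.

Shorten a uniformly chosen set $I$ of $K=\lfloor\vartheta k\rfloor$ long free sites, where $\vartheta>0$ is small, and call the result $T'$. By Jensen's inequality,
\[
\frac{W(T')}{X_v(T')}=\frac{W(T)}{X_v(T)}\Bigl\langle\prod_{i\in I}\frac{\varrho}{\varrho_{j_i}}\Bigr\rangle\ge\exp\sum_{i\in I}\psi_i.
\]
The last sum is $O(K)$ and has mean at least $2\psi K$. So it exceeds $\psi K$ with probability bounded below. We have $Q(T,v)=(\gamma\varrho^\alpha)^KQ(T',v)$. Each $(T,v)$ has $\binom{\Phi_1}{K}$ images, and each of these has at most $\binom{\Phi_0+K}{K}$ preimages. If $\zeta$ and $\vartheta$ are small enough, balance gives
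\[
(\gamma\varrho^\alpha)^K\binom{\Phi_0+K}{K}\Big/\binom{\Phi_1}{K}\le\Bigl(\frac{\gamma\varrho^\alpha(\Phi_0+K)}{\Phi_1-K}\Bigr)^K\le e^{\alpha\psi K/2}.
\]
Double counting and \eqref{eq:ratio} now yield
\[
Q(E)\ll e^{\alpha\psi K/2}\,Q(W\ge e^{\psi K}X_v)\le n^{o(1)}e^{-\alpha\psi K/2},
\]
which proves \eqref{eq:regular}.

\emph{Step 2: switching one site.}
Share the mass $\nu(T)$ among the pairs by putting $\bar\nu(T,v)=\nu(T)X_v/W$. On $\{W>x\}$, the pairs with $X_v\le W/(mk^2)$ have mass at most $2k^{-2}G(x)$. The other pairs satisfy $\bar\nu\le n^{o(1)}Q$, by \eqref{eq:z}. Hence
\begin{equation}\label{eq:irr}
\bar\nu(W>x,\text{ not regular})\le2k^{-2}G(x)+n^{-c}.
\end{equation}

A \emph{long triple} $(T,v,i)$ is a pair with a long free site, and has mass $\bar\nu(T,v)/\Phi_1$. A \emph{short triple} is defined in the same way with $\Phi_0$. Shortening $i$ is a bijection from long triples $(T,v,i)$ to short triples $(T',v,i)$. Write $W'=W(T')$, so that $W'\le W\ll W'$. The mass of a long triple divided by that of its partner is
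\begin{equation}\label{eq:mass}
\gamma\cdot\frac{\varrho W'}{W}\cdot\frac{\Phi_0+1}{\Phi_1},
\end{equation}
where $\Phi_0,\Phi_1$ refer to $(T,v)$. This is always $\gg1/k$, and it is $\asymp1$ if $(T,v)$ is balanced.

Call a long triple and its partner \emph{good} if $(T,v)$ is regular and $\delta_i\le\varepsilon$. Then $W/W'=\varrho(1+O(\varepsilon))$, and \eqref{eq:mass} equals $\varrho^{-\alpha}(1+O(\varepsilon))$. By Markov's inequality and \eqref{eq:irr}, the other long triples with $W>x$, together with their partners, have mass $O(\varepsilon)G(x)+o(1)$. These partners include every short triple with $W'>x$ that is not good. Pairs with $\Phi_0=0$ or $\Phi_1=0$ are covered by \eqref{eq:irr} as well.

So the good long triples with $W>x$ have mass at least $(1-O(\varepsilon))G(x)-o(1)$, and so do the good short triples with $W'>x$. Applying the bijection to each of these sets, we obtain
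\begin{equation}\label{eq:step}
G\bigl((1-C\varepsilon)yx\bigr)\ge(1-C\varepsilon)y^{-\alpha}G(x)-o(1)\qquad\text{for }y\in\{\varrho,1/\varrho\}.
\end{equation}

\emph{Step 3: all ratios.}
In lowest terms, the two values of $\varrho$ have numerators greater than one that divide $\Delta+1$ and $\Delta+2$ respectively. These numerators are coprime. So the ratio of the logarithms of the two values is irrational, and the values generate a dense subgroup of $(0,\infty)$. Iterate \eqref{eq:step} finitely often, let $\varepsilon$ be arbitrarily small, and use the monotonicity of $G$. This gives $G(yx)\ge(y^{-\alpha}-o(1))G(x)-o(1)$ for every $y>0$ and every high $x$. Replacing $(y,x)$ by $(1/y,yx)$ gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $b=\inf\{x:G(x)\le1\}$. By (C1) and (C3), with high probability some maximal small fringe subtree has $W>x_1$. So $G(x_1)\ge1-o(1)$ by \eqref{eq:intensity} and \eqref{eq:rare}, and Lemma~\ref{lem:rv} gives $b\ge x_1/2$ for large $n$. On the other hand, $G(x)\le n^{o(1)}(z/x)^\alpha$ by \eqref{eq:nu}. Thus $b=zn^{o(1)}$. By Lemma~\ref{lem:rv} and the definition of $b$,
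\begin{equation}\label{eq:tail}
G(yb)\to y^{-\alpha}\qquad\text{for every }y>0.
\end{equation}

Suppose that $\alpha<2$. By the Cauchy--Schwarz inequality and \eqref{eq:nu},
\[
\int_{W\le x}W^2\,d\nu\le2mn\,\E(X^2\one_{X\le x}).
\]
By \eqref{eq:window}, this is $o(b^2)$ for some high $x=x_3\le b$. Fix $\alpha'\in(\alpha,2)$. Lemma~\ref{lem:rv} holds for every high sequence, so $G(x/2)\le2^{\alpha'}G(x)$ for all $x\in[x_3,b]$ when $n$ is large. Summing over dyadic intervals gives
\[
\limsup_{n\to\infty}b^{-2}\int_{W\le yb}W^2\,d\nu\ll y^{2-\alpha'}\qquad(0<y\le1).
\]
Together with \eqref{eq:tail}, this shows that
\[
\int\Bigl(e^{\ii uW/b}-1-\ii u\frac Wb\one_{W\le b}\Bigr)d\nu\to\int_0^\infty\bigl(e^{\ii uy}-1-\ii uy\one_{y\le1}\bigr)\alpha y^{-\alpha-1}\,dy.
\]
Lemma~\ref{lem:cp} and \eqref{eq:reduce} now give the theorem, with $b_n=b$ and $a_n=a_n'+\int_{W\le b}W\,d\nu$.

If $\alpha=2$, take the same $a_n$ and put $b_n^2=\int_{W\le b}W^2\,d\nu$. Then $b_n/b\to\infty$ by \eqref{eq:tail}, and $b_n^2\le2mnM(2)=z^2n^{o(1)}$. Consider the integral of $e^{\ii uW/b_n}-1-\ii u(W/b_n)\one_{W\le b}$ against $\nu$. The range $W\le b$ contributes $-u^2/2+o(1)$, by Taylor's formula. The range $W>b$ contributes $o(1)$, by \eqref{eq:tail}. We conclude as before.
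\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
A uniform pattern $\st$ with $k$ nodes is a conditioned version of a critical Galton--Watson tree $\tc'$, whose offspring distribution is a geometric law restricted to $\{0,\dots,\Delta\}$. For a bounded toll function $f$, the additive functional of $\st$ divided by $k$ tends in probability to $\E f(\tc')$; see \cite[Theorem~1.3]{J16}. In particular, $\ell\gg k$ with high probability.

By Lemma~\ref{lem:add}, the function $\lambda(s)=\E\lambda_{\tc'}(s)$ is smooth, and $\Lambda_{\st}^{(j)}(s)/k\pto\lambda^{(j)}(s)$ for every $j$. Proposition~\ref{prop:free} gives $\lambda''>0$, and Lemma~\ref{lem:L} gives $\lambda(0)<0$. Therefore
\[
c_\alpha=\frac1{\alpha\lambda'(\alpha)-\lambda(\alpha)}
\]
is positive, smooth and strictly decreasing. We have $H_{\st}(\alpha)/k\pto1/c_\alpha$, and the convergence is uniform on $[0,2]$ by monotonicity. Let $\mathcal A_k$ consist of the patterns, other than paths, for which the uniform error is at most $\varepsilon_k$, where $\varepsilon_k\to0$ slowly. Now apply Theorems~\ref{thm:main} and~\ref{thm:stable}.
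\end{proof}

\section{The assumptions in Theorems~\ref{thm:main} and~\ref{thm:stable}}\label{sec:examples}

For a pattern of any size, Lemma~\ref{lem:L} gives
\[
\Prob(\N(\tc_n)>0)\le n\max_{r\le n}\pi_r^{-1}e^{-L(\st)}\ll n^{5/2}e^{-c\ell}.
\]
So the assumption $|\st|=O(\log n)$ loses nothing if a positive proportion of the nodes of $\st$ are leaves. We do not treat larger patterns that consist mostly of long paths, nor patterns of unbounded degree. Our moment assumption is stronger than the one needed for a fixed pattern in~\cite{RR}, and we have not tried to weaken it.

The first example below shows all the regimes in the most classical model. The second shows that some condition on the support of $\xi$ is needed.

\begin{example}[$\st$ is a comb]
Let $\st_1$ be a single node, and let the root of $\st_\ell$ have a leaf as its left branch and $\st_{\ell-1}$ as its right branch. The template with the right branch removed has
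\[
M_\tau(s)=\sum_{j\ge1}j^s\,\Prob(\xi>j).
\]
By Lemma~\ref{lem:split} and \eqref{eq:cum}, $H_{\st_\ell}(s)/\ell\to sM_\tau'(s)/M_\tau(s)-\log M_\tau(s)$. For uniform plane trees, $\Prob(\xi>j)=2^{-j-1}$, and the limits at $s=0,1,2$ are about $0.693$, $0.893$ and $1.493$.

Let $\ell\sim c\log n$. The count is normal up to $c\approx0.67$ and stable from there up to $c=1/\log2\approx1.44$, beyond which the comb does not occur. The law of large numbers fails from $c\approx1.12$ on. The mean is asymptotic to $n$ for every $c$, because $\E\binom\xi d=1$ for all $d$.
\end{example}

\begin{example}[$\st$ is a full binary tree]
Suppose, contrary to our standing assumptions, that $\xi\le2$. If every outdegree of $\st$ is $0$ or $2$, then $X\in\{0,1\}$. So $H_{\st}$ is constant, the three thresholds coincide, and the equation $H_{\st}(\alpha)\sim\log n$ does not determine an index $\alpha$.
\end{example}

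\end{document}
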